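\documentclass[preprint,12pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\biboptions{numbers,sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Rad}{Rad}

\begin{document}
\begin{frontmatter}

\title{Scalar rigidity and the ball fixed point property under every equivalent norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a nonreflexive Banach space which has the ball fixed point property in every equivalent norm. The space is separable and contains $L_1[0,1]$ isometrically, so it fails even the weak fixed point property. Nevertheless, in any equivalent norm, every nonexpansive self-map of a closed bounded convex set with nonempty interior has a fixed point. The result follows from a fixed point theorem for spaces on which operators act almost as scalars on Euclidean spheres of large dimension. Its proof uses no weak or weak$^*$ compactness. A differential inequality shows that iterated resolvents map simplices of a fixed dimension to thin sets, and Ramsey's theorem then shrinks approximate fixed point sequences by a fixed factor. The space is built from finite-dimensional pushouts along Kashin splittings. Among Banach lattices, by contrast, the ball fixed point property under all renormings characterizes reflexivity.
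\end{abstract}

\end{frontmatter}

\section{Introduction}

The relation between reflexivity and fixed points of nonexpansive maps has guided metric fixed point theory since the 1960s. A map $T$ is \emph{nonexpansive} if $\|Tx-Ty\|\le\|x-y\|$ for all $x,y$ in its domain. A Banach space has the \emph{fixed point property} (FPP) if such a map has a fixed point whenever it sends a nonempty closed bounded convex set into itself. Restricting to weakly compact convex sets gives the \emph{weak} FPP, and restricting to the closed unit ball gives the \emph{ball fixed point property} (BFPP). All spaces in this paper are real. We write $B(x,r)$ for a closed ball and $\mathcal L(X)$ for the algebra of bounded operators on $X$. A \emph{contraction} is a linear operator of norm at most $1$.

\subsection{The renorming problem and the main result}

Every reflexive space has the FPP, by a recent theorem of OpenAI \cite{OpenAI}. Many nonreflexive spaces have the BFPP as well. This is true of $\ell_1$ \cite{Karlovitz}, and there are nonreflexive spaces with the full FPP \cite{Lin,DJL,czero}. Barroso \cite{Barroso}, answering a question of Avil\'es, Jap\'on, Lennard, Mart\'inez-Cervantes, and Stawski \cite{AJLMS}, showed that the spaces $C(K)$ with the BFPP are exactly those with $K$ extremally disconnected. The locally compact case is treated in \cite{DiPaulo}.

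These nonreflexive examples depend on the choice of norm, whereas the reflexive theorem holds in all equivalent norms. In fact, known results give
\begin{equation}
 X\text{ is reflexive}\iff X\text{ has the FPP in every equivalent norm}.
 \label{eq:known}
\end{equation}
For the implication from right to left, recall that a nonreflexive space has a nonreflexive subspace $Y$ with a basis \cite{Pel}, and that such a $Y$ carries a power bounded operator $S$ whose Ces\`aro means diverge at some point $y$ \cite{FLW}. By the mean ergodic theorem, the closed convex hull of the orbit of $y$ contains no fixed point of $S$. It remains to extend the norm $\sup_{n\ge0}\|S^n\cdot\|$ from $Y$ to an equivalent norm on $X$.

It is natural to ask whether \eqref{eq:known} holds for balls, that is, whether the BFPP of a nonreflexive space can always be destroyed by renorming. This is so for Banach lattices, and in particular for the spaces in Barroso's theorem (Proposition~\ref{prop:lattice}). We show that it is false in general. A \emph{convex body} is a closed bounded convex set with nonempty interior.

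\begin{theorem}[Main result]
\label{thm:main}
There is a separable Banach space $\mathfrak X$, containing $L_1[0,1]$ isometrically, such that in every equivalent norm on $\mathfrak X$, every nonexpansive self-map of a convex body has a fixed point. In particular, $\mathfrak X$ is nonreflexive and has the BFPP in every equivalent norm.
\end{theorem}

To our knowledge, this is the first nonreflexive isomorphism class on which the BFPP holds throughout. By \eqref{eq:known}, the assumption of nonempty interior cannot be removed in any nonreflexive space. By Alspach's example \cite{Alspach}, $\mathfrak X$ fails the weak FPP.

\subsection{From linear rigidity to fixed points}

The proof rests on an isomorphic condition. We call $X$ \emph{spherically scalar} if each operator $S$ on $X$ is close, on average over any Euclidean sphere of large dimension, to a scalar $\lambda(S)$. Theorem~\ref{thm:fixed} gives fixed points on convex bodies in every separable space of this kind.

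The idea is to differentiate smoothed resolvents of a nonexpansive map $T$. If their derivatives have scalar part near $1$, then $T$ has Euclidean spheres of approximate fixed points. A Gronwall estimate compares two such spheres and produces approximate fixed points near a compact set. If the scalar parts stay away from $1$, then iterates of the resolvents collapse all simplices of a fixed dimension. In both cases we can replace an approximate fixed point sequence by a nearby one of smaller diameter.

The construction of $\mathfrak X$ follows the pushout method of Pisier \cite{Pisier}, which builds on work of Kislyakov \cite{Kislyakov}. Lemmas~\ref{lem:annihilator}--\ref{lem:codim} are finite-dimensional versions of their arguments. Lemma~\ref{lem:split} combines Kashin's decomposition \cite{Kashin} with Krivine's device of pairing functions with new independent variables \cite{Krivine}. Our addition to this scheme is to adjoin vectors and functionals simultaneously, on opposite sides of a splitting. The resulting space has few operators, as do those of Gowers--Maurey \cite{GM} and Argyros--Haydon \cite{AH}, but here we need an estimate which is uniform over finite-dimensional subspaces. We use Dvoretzky's theorem and concentration of measure on spheres freely; see \cite{MS}.

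Section~\ref{sec:scalar} develops the properties of spherically scalar spaces, and Section~\ref{sec:fixed} proves the fixed point theorem for them. Section~\ref{sec:space} constructs $\mathfrak X$. Section~\ref{sec:end} deduces Theorem~\ref{thm:main} and treats Banach lattices.

\section{Spherically scalar spaces}
\label{sec:scalar}

Write $|\cdot|$ for the norm of $\ell_2^k$. A \emph{$d$-embedding} is a linear map $u:\ell_2^k\to X$ with $|h|/d\le\|uh\|\le|h|$ for all $h$. Under an expectation, $g$ denotes a uniformly distributed unit vector in the domain of the embedding.

\subsection{The scalar part of an operator}

\begin{definition}
An infinite-dimensional Banach space $X$ is \emph{spherically scalar} if there are a function $\lambda:\mathcal L(X)\to\R$ and numbers $\nu_k(d)$, with $\lim_k\nu_k(d)=0$ for each $d\ge1$, such that
\[
 \E\|(S-\lambda(S)I)ug\|\le\nu_k(d)\|S\|
\]
for all $S\in\mathcal L(X)$ and all $d$-embeddings $u:\ell_2^k\to X$.
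\end{definition}

This property passes to every equivalent norm, since a $d$-embedding for one norm is a fixed multiple of a $d'$-embedding for the other. For the rest of this section $X$ is spherically scalar, and $\nu_k=\nu_k(2)$.

\begin{lemma}
\label{lem:basic}
\begin{enumerate}
\item[(a)] The function $\lambda$ is linear and multiplicative, vanishes on finite-rank operators, and satisfies $\lambda(I)=1$ and $|\lambda(S)|\le\|S\|$.
\item[(b)] On bounded sets, $\lambda$ is continuous for the strong operator topology.
\item[(c)] There is an integer $m$ such that, for every $S$, every $m$-dimensional subspace contains a unit vector $x$ with $\|Sx\|\le|\lambda(S)|+\|S\|/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any $2$-embeddings $u_k:\ell_2^k\to X$. Then $\lambda(S)$ is the only number $\lambda$ with $\E\|(S-\lambda I)u_kg\|\to0$. This gives (a). For products, use $SS'-\lambda\lambda'I=S(S'-\lambda'I)+\lambda'(S-\lambda I)$, and for finite-rank $S$, take $u_k$ with range in $\ker S$. On $\{\|S\|\le M\}$, the function $\lambda(S)+M$ is the uniform limit of the strongly continuous functions $\E\|(S+MI)u_kg\|/\E\|u_kg\|$, which proves (b). For (c), choose $k$ with $\nu_k\le1/16$, and choose $m$ so that every $m$-dimensional normed space admits a $2$-embedding of $\ell_2^k$.
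\end{proof}

The integer $m$ is fixed until the end of Section~\ref{sec:fixed}.

\subsection{Contractions with small and large scalar part}

\begin{lemma}[Products]
\label{lem:products}
For every $\zeta>0$ there is $j$ with the following property. If $S_1,\dots,S_j$ are contractions with $|\lambda(S_i)|\le3/4$, then every $m$-dimensional subspace $E$ contains a unit vector $x$ with $\|S_j\cdots S_1x\|\le\zeta$.
\end{lemma}

\begin{proof}
We may assume that the product is injective on $E$. Let $B_0$ be the unit ball of $E$ and $B_i=\{x\in E:\|S_i\cdots S_1x\|\le1\}$. Then $B_{i-1}\subseteq B_i$. By Lemma~\ref{lem:basic}(c), $\frac87x\in B_i$ for some boundary point $x$ of $B_{i-1}$. By convexity, $B_i$ contains $\frac{15}{14}x+\frac1{16}B_{i-1}$, which is disjoint from $B_{i-1}$. Hence $\operatorname{vol}B_j\ge(1+16^{-m})^j\operatorname{vol}B_0$, and $B_j\not\subseteq\zeta^{-1}B_0$ for large $j$.
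\end{proof}

The next lemma controls all contractions with a single projection. It will be essential that $C_0$ does not depend on $\varepsilon$.

\begin{lemma}[A common compression]
\label{lem:compression}
There is $C_0$ such that, for every $\varepsilon>0$, some projection $P$ with finite-dimensional kernel and $\|P\|\le2$ satisfies
\[
 \|P(I-S)P\|\le C_0(1-\lambda(S))+\varepsilon
 \qquad\text{for all contractions }S\in\mathcal L(X).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(c), a projection $Q$ with $\lambda(Q)=0$ and $\|Q\|\le4$ has rank less than $m$. So there is a largest integer $r\ge0$ for which there are projections with $r$-dimensional kernel and norm arbitrarily close to $1$.

Suppose the lemma is false. For each $n$, choose $\varepsilon_n\in(0,1)$ such that no projection works for $C_0=n$ and $\varepsilon=\varepsilon_n$. Take a projection $P_n$ with $r$-dimensional kernel and $\|P_n\|^2\le1+\varepsilon_n/n$, and then a contraction $S_n$ with
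\[
 a_n:=\|P_n(I-S_n)P_n\|>n(1-\lambda(S_n))+\varepsilon_n.
\]
Put $A_n=P_n(I-S_n)P_n/a_n$. Then $\|A_n\|=1$ and $0\le\lambda(A_n)\le1/n$. For $t\ge0$,
\[
 \|P_ne^{-tA_n}\|=e^{-t/a_n}\|P_ne^{tP_nS_nP_n/a_n}\|\le\|P_n\|e^{t/n}.
\]
Set $Q_{t,n}=P_n-t^{-1}\int_0^tP_ne^{-sA_n}\,ds$. By Lemma~\ref{lem:basic}(a), $\lambda(Q_{t,n})\to0$ for each $t>0$.

Let $P,A,Q_t$ be the operators induced by these sequences on an ultrapower of $X$ along a free ultrafilter. Then $\|A\|=1$, $\|P-Q_t\|\le1$, $\|Q_t\|\le2$, and
\[
 \|Q_tA-A\|=t^{-1}\|P-Pe^{-tA}\|\le2/t.
\]
Thus $Q_tx\to x$ for $x\in\ran A$. On the other hand, Lemma~\ref{lem:basic}(c), applied coordinatewise, shows that every $m$-dimensional subspace of the ultrapower contains a unit vector with $\|Q_tx\|\le1/2$. Therefore $A$ has rank less than $m$. Since $Q_t$ vanishes on $\ker A$, the ultrapower is the direct sum of $\ran A$ and $\ker A$, and $Q_t$ converges in norm to a nonzero projection.

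Consequently, given a small $\delta>0$, we can choose $t$ and then $n$ such that $Q=Q_{t,n}$ satisfies
\[
 \|Q^2-Q\|\le\delta,\quad\tfrac12\le\|Q\|\le3,\quad
 |\lambda(Q)|\le\delta,\quad\|P_n-Q\|\le1+\delta.
\]
The binomial series defines a projection
\[
 Q'=\tfrac12\bigl(I+(2Q-I)(I+4(Q^2-Q))^{-1/2}\bigr)
\]
with $\|Q'-Q\|=O(\delta)$. It is a limit of polynomials in $Q$ without constant term, so $Q'=P_nQ'=Q'P_n$. Also $Q'\ne0$, and $\lambda(Q')=0$ because $\lambda(Q')\in\{0,1\}$. Hence $P_n-Q'$ is a projection of norm at most $1+O(\delta)$ whose kernel has dimension strictly between $r$ and $r+m$. One of these dimensions occurs for arbitrarily small $\delta$, contrary to the choice of $r$.
\end{proof}

\subsection{Smooth maps on Euclidean spheres}

Call a Lipschitz map $F$ from an open convex subset of $X$ into $X$ \emph{smooth} if it is G\^ateaux differentiable and $x\mapsto F'(x)$ is strongly continuous. Such maps satisfy the chain rule, and $\lambda(F'(x))$ is continuous in $x$. The next proof uses the rotation argument of Maurey and Pisier \cite{PisierProb}.

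\begin{lemma}[Rotation formula]
\label{lem:rotation}
Let $u:\ell_2^k\to X$ be a $2$-embedding and $a>0$. Let $F$ be smooth and $L$-Lipschitz on a domain containing $\{x+aug:|g|=1\}$. For a uniformly distributed orthonormal pair $(g,g')$, there are continuous functions $\alpha,\beta$ of $(g,g')$, bounded by $L$, such that $\E\alpha=\E\lambda(F'(x+aug))$ and
\[
 \E\|F(x+aug)-F(x+aug')-au(\alpha g-\beta g')\|\le2aL\nu_{k-1}.
\]
\end{lemma}

\begin{proof}
Put $g_s=g\sin s+g'\cos s$ and $S_s=F'(x+aug_s)$. Then
\[
 F(x+aug)-F(x+aug')=a\int_0^{\pi/2}S_su\dot g_s\,ds.
\]
Each $g_s$ is uniformly distributed. Conditionally on $g_s$, the vector $\dot g_s=g\cos s-g'\sin s$ is uniform on the unit sphere of $g_s^\perp$. Replacing $S_s$ by $\lambda(S_s)I$ therefore costs at most $\frac\pi2aL\nu_{k-1}$ in mean. Take $\alpha=\int_0^{\pi/2}\lambda(S_s)\cos s\,ds$ and $\beta=\int_0^{\pi/2}\lambda(S_s)\sin s\,ds$.
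\end{proof}

\begin{lemma}[Spheres in the range]
\label{lem:sphere}
For all $k$ and $\delta>0$ there is $K$ with the following property. Let $u:\ell_2^K\to X$ be a $2$-embedding, let $F$ be smooth and nonexpansive on a domain containing $\{x+aug:|g|=1\}$, and suppose that $|\E\lambda(F'(x+aug))|\ge3/4$. Then there are $b\in X$, $r\in[a/2,a]$, and a $k$-dimensional subspace $E\subseteq\ell_2^K$ such that
\[
 \dist\bigl(b+ruh,\{F(x+aug):|g|=1\}\bigr)\le\delta a
 \qquad(h\in E,\ |h|=1).
\]
\end{lemma}

\begin{proof}
The map $f(g)=F(x+aug)/a$ is $1$-Lipschitz. In Lemma~\ref{lem:rotation}, the conditional mean $\bar\alpha$ of $\alpha$ given $g'$ has $|\bar\alpha|\ge2/3$ with probability at least $1/4$. By Markov's inequality we can fix $g'$ such that $|\bar\alpha|\ge2/3$ and
\[
 \E\|f(g)-f(g')-\alpha ug+\beta ug'\|\le10\nu_{K-1},
\]
where $g$ is now uniform on the unit sphere of $g'^\perp$. Write $\approx$ for equality up to an error whose mean norm tends to $0$ as $K\to\infty$, uniformly in the other data.

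Choose $\varphi\in X^*$ with $\|\varphi\|\le2$ and $\varphi(uh)=\langle h,g'\rangle$ for all $h$. Then $\beta\approx\varphi(f(g')-f(g))$. The right side is a $2$-Lipschitz function of $g$, so concentration of measure gives $\beta\approx\bar\beta$ for a constant $\bar\beta$. With $b_0=f(g')-\bar\beta ug'$ we obtain $f(g)-b_0\approx\alpha ug$, and hence
\[
 \|f(g)-b_0+ug\|\approx(1+\alpha)\|ug\|.
\]
Both norms are $2$-Lipschitz functions of $g$, and $\|ug\|\ge1/2$. Concentration now gives $\alpha\approx\bar\alpha$.

Thus the $2$-Lipschitz function $\psi(g)=\|f(g)-b_0-\bar\alpha ug\|$ satisfies $\psi\approx0$. Map a fixed finite $\delta/4$-net of the unit sphere of $\ell_2^k$ into $g'^\perp$ by a random linear isometry. For large $K$, some choice makes $\psi\le\delta/2$ on the image of the net. Then $\psi\le\delta$ on the unit sphere of the range $E$ of that isometry. Take $b=ab_0$ and $r=a|\bar\alpha|$.
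\end{proof}

\section{Fixed points on convex bodies}
\label{sec:fixed}

In this section $X$ is separable and spherically scalar, $C\subset X$ is a convex body, and $T:C\to C$ is nonexpansive. After a translation, $B(0,r_0)\subseteq C\subseteq B(0,r_1)$ with $r_0>0$. An \emph{approximate fixed point sequence}, or \emph{afps}, is a sequence $(y_n)$ in $C$ with $\|y_n-Ty_n\|\to0$.

\subsection{Resolvents and smoothing}

For $t>0$ and $x\in C$, let $R_tx$ be the unique $z\in C$ with $(1+t)z=x+tTz$. It follows directly from this equation that $R_t$ is nonexpansive and
\begin{equation}
 \|R_tx-TR_tx\|\le\frac{\diam C}{t},\qquad
 \|R_tx-x\|\le t\|x-Tx\|.
 \label{eq:resolvent}
\end{equation}
If $(y_n)$ is an afps of diameter at most $D$, then $R_t^iy_n-y_n\to0$ for fixed $t$ and $i$. Comparison with $y_n$ gives
\begin{equation}
\begin{aligned}
 \|R_tx-y_1\|&\le\|x-y_1\|+2D&&(x\in C),\\
 \|R_t^ix-y_1\|&\le2D&&(x\in\conv\{y_n\},\ i\ge0).
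\end{aligned}
 \label{eq:location}
\end{equation}
Put $C_\theta=\{x:\dist(x,C)<\theta\}$ and $c=1+2r_1/r_0$.

\begin{lemma}[Smoothing]
\label{lem:smooth}
For $0<\sigma\le\theta$ there is a smooth nonexpansive map $R_t^{\theta,\sigma}:C_\theta\to C$ such that, for $x\in C_\theta$ and $y\in C$,
\[
 \|R_t^{\theta,\sigma}x-R_ty\|\le\|x-y\|+c\theta,\qquad
 \dist(R_t^{\theta,\sigma}x,R_t(C))\le\sigma.
\]
\end{lemma}

\begin{proof}
Let $(x_i)_{i\ge1}$ be dense in the unit sphere. Let $\xi=\sum_i\xi_ix_i$, where the $\xi_i$ are independent and have $C^1$ densities supported in $[-2^{-i}\sigma,2^{-i}\sigma]$. Since $C+B(0,2\theta)\subseteq(1+2\theta/r_0)C$, we may set
\[
 R_t^{\theta,\sigma}x=\E R_t\Bigl(\frac{x+\xi}{1+2\theta/r_0}\Bigr).
\]
Nonexpansiveness and the two estimates follow from the nonexpansiveness of $R_t$. Differentiating the density of $\xi_i$ shows that the derivative in the direction $x_i$ exists and is continuous. A Lipschitz map with continuous derivatives in a dense set of directions is smooth.
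\end{proof}

\subsection{A gap for the scalar part}

\begin{proposition}
\label{prop:gap}
Let $(y_n)$ be an afps of diameter at most $D$, where $D>0$. Assume that
\begin{equation}
 \text{no afps in $B(y_1,10D)$ has diameter at most $D/2$.}
 \label{eq:hyp}
\end{equation}
Then for every $\gamma>0$ and all sufficiently large $t$, there is a smooth nonexpansive map $H_t$ from a neighborhood of $C$ into $C$ such that $\|H_tx-R_tx\|\le\gamma$ on $C$ and
\[
 |\lambda(H_t'(x))|\le3/4\qquad(x\in C\cap B(y_1,3D)).
\]
\end{proposition}

\begin{proof}
We may assume $\gamma\le D/100$. Put $\theta=\gamma/(c+1)$ and $a=\theta/2$. Let $\varepsilon\in(0,\theta)$ be small and $k$ large. They will be specified at the end in terms of $a,D,c,C_0$ only. Take $P$ from Lemma~\ref{lem:compression} for this $\varepsilon$, take $K$ from Lemma~\ref{lem:sphere} for $k$ and $\delta=\varepsilon/a$, and fix a $2$-embedding $u:\ell_2^K\to X$. Define
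\[
 H_tx=\E R_t^{\theta,\varepsilon}(x+aug)\qquad(x\in C_a).
\]
This map is smooth and nonexpansive, with values in $C$. For $x\in C$, every point being averaged is within $a+c\theta\le\gamma$ of $R_tx$. By Lemma~\ref{lem:basic}(a),(b),
\[
 \lambda(H_t'(x))=\E\lambda\bigl((R_t^{\theta,\varepsilon})'(x+aug)\bigr).
\]
Suppose that $|\lambda(H_{t_n}'(x_n))|>3/4$ for some $t_n\to\infty$ and $x_n\in C\cap B(y_1,3D)$.

\smallskip\noindent
\emph{Parallel spheres of approximate fixed points.} Lemma~\ref{lem:sphere} gives centers $b_n$, radii in $[a/2,a]$, and $k$-dimensional subspaces of $\ell_2^K$. The corresponding spheres lie within $2\varepsilon$ of $R_{t_n}(C)$. By \eqref{eq:location},
\[
 \|b_n-y_1\|\le5D+\gamma+\varepsilon+a\le6D.
\]
Pass to a subsequence along which the radii, the subspaces, and the vectors $(I-P)b_n$ converge, and discard finitely many terms. We obtain $r\in[a/2,a]$ and a $2$-embedding $v:\ell_2^k\to X$ such that, for all $n$ and all unit vectors $g$,
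\begin{equation}
 \dist(b_n+rvg,R_{t_n}(C))\le3\varepsilon,\qquad
 \|(I-P)(b_1-b_n)\|\le\varepsilon.
 \label{eq:spheres}
\end{equation}
Fix $z\in C$ with $\|z-b_1\|\le a+3\varepsilon$.

\smallskip\noindent
\emph{Transport between two spheres.} Let $t>0$ be arbitrary. By \eqref{eq:resolvent}, we can choose $n$ such that $R_t$ moves each point of $R_{t_n}(C)$ by at most $\varepsilon$. Put
\[
 F=R_t^{5\varepsilon,\varepsilon},\qquad W=P(I-F),\qquad
 h=P(b_1-b_n),\qquad p_\tau=b_n+\tau h+rvg.
\]
Then $\|h\|\le13D$. For $0\le\tau\le1$, convexity and \eqref{eq:spheres} give $\dist(p_\tau,C)\le4\varepsilon$, so we may define
\[
 \omega(\tau)=\E\|W(p_\tau)\|,\qquad
 \mu(\tau)=\E\bigl(1-\lambda(F'(p_\tau))\bigr).
\]
The choice of $n$, \eqref{eq:spheres}, and Lemma~\ref{lem:smooth} give $\omega(0)\le(14+10c)\varepsilon$.

The map $W$ is smooth and $4$-Lipschitz, and $\lambda(W')=1-\lambda(F')$. Apply Lemma~\ref{lem:rotation} to $W$. Since $\|v(\alpha g-\beta g')\|\ge|\alpha|/2$, we get $r\mu(\tau)/2\le2\omega(\tau)+8r\nu_{k-1}$. Thus
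\[
 \mu(\tau)\le8\omega(\tau)/a+16\nu_{k-1}.
\]
On the other hand, $Ph=h$, so $W'h=P(I-F')Ph$. As $F'$ is a contraction at each point, Lemma~\ref{lem:compression} yields
\[
 \omega(\tau)\le\omega(0)+13D\int_0^\tau\bigl(C_0\mu(s)+\varepsilon\bigr)\,ds.
\]
Gronwall's inequality now gives $\omega(1)\le M(\varepsilon+\nu_{k-1})$, where $M$ depends only on $a,D,c,C_0$.

\smallskip\noindent
\emph{The contradiction.} For every $g$ we have $\|p_1-z\|\le2a+4\varepsilon$. Hence
\[
 \|P(z-R_tz)\|\le8a+(16+10c)\varepsilon+M(\varepsilon+\nu_{k-1}).
\]
Since $8a\le D/25$, we can choose $\varepsilon$ and $k$ at the outset so that the right side is at most $D/5$. The point $z$ does not depend on $t$, and $(I-P)R_tz$ stays in a bounded subset of a finite-dimensional space. Along a suitable sequence $t\to\infty$, the points $R_tz$ therefore form an afps of diameter at most $D/2$. They lie in $B(y_1,9D)$ by \eqref{eq:location}, which contradicts \eqref{eq:hyp}.
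\end{proof}

\subsection{Thin simplices}

Let $\Delta=\{s\in[0,1]^{m+1}:s_0+\dots+s_m=1\}$, with facets $\Delta_i=\{s\in\Delta:s_i=0\}$. Call a map $f:\Delta\to X$ \emph{$\delta$-thin} if there are $s\in\Delta$ and $s^{(i)}\in\Delta_i$ such that $\|f(s)-f(s^{(i)})\|\le\delta$ for $0\le i\le m$.

\begin{proposition}
\label{prop:thin}
Under the hypotheses of Proposition~\ref{prop:gap}, for every $\delta>0$ there is $j\ge1$ such that, for all sufficiently large $t$ and all $z_0,\dots,z_m\in\conv\{y_n\}$, the map $s\mapsto R_t^j(\sum_is_iz_i)$ is $3\delta$-thin.
\end{proposition}

\begin{proof}
Let $\zeta>0$ be small in terms of $m,\delta,D$, and take $j$ from Lemma~\ref{lem:products}. Apply Proposition~\ref{prop:gap} with $\gamma=\min\{\delta,D\}/j$. On $C$ we have $\|H_t^ix-R_t^ix\|\le i\gamma$. By \eqref{eq:location}, $H_t^ix\in B(y_1,3D)$ for $x\in\conv\{y_n\}$ and $i\le j$. So Lemma~\ref{lem:products} applies to the derivative of $H_t^j$ at each such $x$.

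It suffices to show that $f(s)=H_t^j(\sum_is_iz_i)$ is $\delta$-thin. Suppose it is not, and put $\varphi_i(s)=\dist(f(s),f(\Delta_i))$. Then $\sum_i\varphi_i\ge\delta$ on $\Delta$. The map
\[
 \Psi=\frac{(\varphi_0,\dots,\varphi_m)}{\varphi_0+\dots+\varphi_m}:\Delta\longrightarrow\Delta
\]
is continuous and sends every face into itself, so it is onto by Brouwer's theorem. Moreover, $|\Psi(s)-\Psi(s')|\le L\|f(s)-f(s')\|$, where $L$ depends only on $m$ and $\delta$.

Put $L'=L\sqrt{m+1}\,D$. Then $\Psi$ is $L'$-Lipschitz. Wherever it is differentiable, some unit tangent vector $h$ satisfies $|\Psi'(s)h|\le L'\zeta$. This follows from Lemma~\ref{lem:products} if the $z_i$ are affinely independent; otherwise take $h$ with $\sum_ih_iz_i=0$. Thus $|\det\Psi'|\le(L')^m\zeta$ almost everywhere. For $\zeta<(L')^{-m}$, the area formula contradicts surjectivity.
\end{proof}

\subsection{The fixed point theorem}

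\begin{theorem}
\label{thm:fixed}
In a separable spherically scalar Banach space, every nonexpansive self-map of a convex body has a fixed point.
\end{theorem}

\begin{proof}
Put $q_0=m/(m+1)$ and $q=(1+q_0)/2<1$. We claim that if $(y_n)$ is an afps of diameter at most $D$, with $D>0$, then $B(y_1,10D)$ contains an afps of diameter at most $qD$. Since $q>1/2$, we may assume \eqref{eq:hyp}. Set
\[
 \rho=\frac{D}{6(m+1)},\qquad\delta=\frac{\rho}{16(m+1)}.
\]
Take $j$ from Proposition~\ref{prop:thin}. Choose $t_1<t_2<\cdots$ tending to infinity, large enough for that proposition, with $jt_l\diam C/t_{l+1}\le\rho$. Put $N_l=R_{t_l}^j$. For $A=\{n_0<\dots<n_m\}\subset\mathbb N$ and $s\in\Delta$, write $y_A(s)=\sum_is_iy_{n_i}$.

\smallskip\noindent
\emph{Stabilization.} Each map $N_l\circ y_A$ is $4\delta$-thin, with witnesses taken from fixed finite nets of $\Delta$ and its facets. By Ramsey's theorem there are infinite sets $M_1\supseteq M_2\supseteq\cdots$ such that, for each $l$, the witnesses are the same for all $A\subset M_l$. Denote them by $s_l\in\Delta$ and $s_l^{(i)}\in\Delta_i$, and put $p_l(A)=N_ly_A(s_l)$.

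If $A,A'\subset M_l$ differ only in the entry $n_i$, then $y_A(s_l^{(i)})=y_{A'}(s_l^{(i)})$. Hence $\|p_l(A)-p_l(A')\|\le8\delta$. One can pass from $A$ to any set lying entirely to its right in $m+1$ such steps, starting with the last entry. Therefore
\begin{equation}
 \|p_l(A)-p_l(A')\|\le\rho\qquad\text{for all }A,A'\subset M_l.
 \label{eq:stable}
\end{equation}
Let $w_l$ be one of the points $p_l(A)$. By \eqref{eq:resolvent} and \eqref{eq:location}, $(w_l)$ is an afps in $B(y_1,2D)$.

\smallskip\noindent
\emph{The diameter estimate.} Some coordinate of $s_l$ is at least $1/(m+1)$. Given a large $n\in M_l$, choose $A\subset M_l$ with $n$ in that position. Then $\|y_A(s_l)-y_n\|\le q_0D$. Since $N_ly_n-y_n\to0$, \eqref{eq:stable} gives
\[
 \limsup_{n\in M_l}\|w_l-y_n\|\le q_0D+\rho.
\]
Now let $l<l'$. By \eqref{eq:resolvent}, $\|N_lw_{l'}-w_{l'}\|\le\rho$. For $A\subset M_{l'}$ it follows that
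\[
 \|w_l-w_{l'}\|\le\rho+\|p_l(A)-N_lw_{l'}\|+\rho
 \le\|y_A(s_l)-w_{l'}\|+2\rho.
\]
Letting $\min A\to\infty$, we obtain $\|w_l-w_{l'}\|\le q_0D+3\rho=qD$. This proves the claim.

\smallskip\noindent
\emph{Iteration.} An afps exists by \eqref{eq:resolvent}. Applying the claim repeatedly gives sequences of diameters at most $q^iD$ whose first terms form a Cauchy sequence. Let $x\in C$ be the limit of these first terms. For each $\varepsilon>0$, the ball $B(x,\varepsilon)$ contains an afps, so $\|x-Tx\|\le2\varepsilon$. Hence $Tx=x$.
\end{proof}

\section{A spherically scalar space containing $L_1$}
\label{sec:space}

All probability spaces in the construction are finite and uniform. A subspace $M\subseteq L_2(\Omega)$ is \emph{$\kappa$-flat} if $\|f\|_2\le\kappa\|f\|_1$ on $M$. Write $P_M$ for the orthogonal projection onto $M$. If $M$ is $\kappa$-flat, the Hahn--Banach theorem shows that
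\begin{equation}
 \text{every $f\in M$ equals $P_Mh$ for some $h$ with $\|h\|_\infty\le\kappa\|f\|_2$.}
 \label{eq:lift}
\end{equation}

\subsection{Bounded completions of Rademacher sums}

Let $Z$ be a finite-dimensional normed space and let $r_j$ be the coordinate functions on a cube $\{-1,1\}^n$. For a $Z$-valued function $F$ on the cube, put
\[
 \Rad F=\sum_jr_j\,\E[r_jF],\qquad
 \|F\|_w=\sup_{\|z^*\|\le1}\|z^*\circ F\|_2.
\]
Both $\Rad$ and $I-\Rad$ are contractive for $\|\cdot\|_w$. For a \emph{Rademacher sum} $\ell=\sum_jr_jz_j$, the number $\|\ell\|_w$ is the norm of the operator $\ell_2^n\to Z$, $e_j\mapsto z_j$.

\begin{definition}
Let $\Gamma\ge1$. The space $Z$ has \emph{$\Gamma$-completions} if every Rademacher sum $\ell$ in $Z$, on any cube, equals $\Rad F$ for a $Z$-valued $F$ on that cube with $\|F\|_\infty\le\Gamma\|\ell\|_w$. It has \emph{strong $\Gamma$-completions} if $F$ can also be taken odd and with $\|F-\ell\|_w\le\|\ell\|_w/2$.
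\end{definition}

\begin{lemma}
\label{lem:annihilator}
If $M$ is $\kappa$-flat, then $M^\perp$ with the norm of $L_\infty(\Omega)$ has $\Gamma_0$-completions, where $\Gamma_0=8(1+\kappa)^2$.
\end{lemma}

\begin{proof}
Let $\|\ell\|_w\le1$ and $t=4(1+\kappa)$. Regard $\ell$ as a scalar function on the product of the cube and $\Omega$, and let $F_0$ be its truncation to $[-t,t]$. Since $|\ell-F_0|\le\ell^2/t$, the fourth moment estimate for Rademacher sums gives $\|\ell-F_0\|_w\le\sqrt3/t$.

At each point of the cube, use \eqref{eq:lift} to choose $G$ with $P_MG=P_MF_0$ and $\|G\|_{L_\infty(\Omega)}\le\kappa\|P_MF_0\|_{L_2(\Omega)}\le\kappa t$. Because $P_MF_0=P_M(F_0-\ell)$, we also have $\E\|G\|_{L_\infty(\Omega)}^2\le3\kappa^2/t^2$. Thus $F=F_0-G$ has values in $M^\perp$ and satisfies $\|F\|_\infty\le(1+\kappa)t$ and $\|\ell-\Rad F\|_w\le1/2$. Repeat with $\ell-\Rad F$ and sum the resulting series.
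\end{proof}

\begin{lemma}[Pushouts]
\label{lem:pushout}
Let $M\subseteq L_2(\Omega)$ be $\kappa$-flat, let $E$ be finite-dimensional, and let $\beta:M\to E$ be linear with $\|\beta f\|\le\eta\|f\|_2$, where $\kappa\eta(1+\Gamma_0)\le1/2$. Then $E$ embeds isometrically in
\[
 \widetilde E=\bigl(E\oplus_1L_1(\Omega)\bigr)\big/\{(\beta f,-f):f\in M\}.
\]
If $E^*$ has $2\Gamma_0$-completions, then so does $\widetilde E^*$.
\end{lemma}

\begin{proof}
The first assertion follows from $\|\beta f\|\le\|f\|_1$. The dual is
\[
 \widetilde E^*=\{(e^*,h)\in E^*\oplus_\infty L_\infty(\Omega):\beta^*e^*=P_Mh\}.
\]
Let $(\ell,\ell')$ be a Rademacher sum in this space with $\|(\ell,\ell')\|_w\le1$. Complete $\ell$ to $F$ with $\|F\|_\infty\le2\Gamma_0$. By \eqref{eq:lift}, choose $G$ with $P_MG=\beta^*F$ and $\|G\|_\infty\le2\kappa\eta\Gamma_0$. The Rademacher sum $\ell'-\Rad G$ has values in $M^\perp$. By Lemma~\ref{lem:annihilator}, it has an $M^\perp$-valued completion $G'$ with $\|G'\|_\infty\le\Gamma_0(1+2\kappa\eta\Gamma_0)$. Then $(F,G+G')$ is an $\widetilde E^*$-valued completion of $(\ell,\ell')$ bounded by $2\Gamma_0$.
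\end{proof}

The exponent in the next lemma is useful because it is less than $1/2$.

\begin{lemma}[Finite codimension]
\label{lem:codim}
If $Z$ has $\Gamma$-completions and $k\ge1$, then every subspace $Z_0$ of codimension at most $k$ has strong $8\Gamma^{3/2}k^{1/4}$-completions.
\end{lemma}

\begin{proof}
Let $\ell$ be a Rademacher sum in $Z_0$ with $\|\ell\|_w\le1$. Take a $Z$-valued completion bounded by $\Gamma$, and pass to its odd part. Put $\delta=(8\Gamma\sqrt k)^{-1/2}$, multiply the Walsh terms of each degree $i$ by $\delta^{i-1}$, and call the result $F_1$. The multiplier $(\delta^i)$ is an average of translations of the cube, so $\|F_1\|_\infty\le\Gamma/\delta$. Only degrees $i\ge3$ occur in $F_1-\ell$, so $\|F_1-\ell\|_w\le\delta^2\Gamma$.

Let $\pi:Z\to Z/Z_0$ be the quotient map. The identity of a space of dimension at most $k$ has $2$-summing norm at most $\sqrt k$. Since $\pi\ell=0$, this gives
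\[
 (\E\|\pi F_1\|^2)^{1/2}\le\sqrt k\,\delta^2\Gamma=1/8.
\]
Replace each value of $F_1$ by a nearest point of $Z_0$. The new function $F_2$ satisfies $\|F_2\|_\infty\le2\Gamma/\delta$ and $\|F_2-\ell\|_w\le1/4$. In particular, both $\|\ell-\Rad F_2\|_w$ and $\|F_2-\Rad F_2\|_w$ are at most $1/4$. Repeating with $\ell-\Rad F_2$ and summing gives a $Z_0$-valued completion $F$ with $\|F\|_\infty\le8\Gamma/(3\delta)\le8\Gamma^{3/2}k^{1/4}$ and $\|F-\ell\|_w\le1/3$. Take its odd part.
\end{proof}

\subsection{Completions on opposite sides of a splitting}

We need Kashin's decomposition for a subspace, and recall the standard proof.

\begin{lemma}
\label{lem:kashin}
There is an absolute constant $\kappa_0$ such that, if $N=|\Omega|$ is large, every subspace of $L_2(\Omega)$ of dimension $n\ge N/2$ is an orthogonal sum of two $\kappa_0$-flat subspaces.
\end{lemma}

\begin{proof}
Split the subspace at random into orthogonal parts of dimensions $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. By concentration, both projections of a fixed unit vector have norm at most $0.8$, except with probability $e^{-c_1N}$, where $c_1>0$ is absolute. For a small absolute $\delta>0$, the unit vectors supported on at most $\delta N$ points have a $0.1$-net with fewer than $e^{c_1N}$ elements. Hence, for some splitting, $\|f\mathbf1_A\|_2\le0.9\|f\|_2$ whenever $f$ lies in either part and $|A|\le\delta N$. Taking $A=\{|f|>\|f\|_1/\delta\}$ gives $\|f\|_2\le10\|f\|_1/\delta$.
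\end{proof}

From now on $\kappa=(2+3\kappa_0)^2$, and $\Gamma_0$ is the corresponding constant.

\begin{lemma}[Simultaneous completion]
\label{lem:split}
Let $Z$ and $Z'$ have strong $A$-completions and strong $A'$-completions, respectively. Let $\ell$ and $\ell'$ be Rademacher sums in $Z$ and $Z'$ on $\{-1,1\}^k$, with $\|\ell\|_w,\|\ell'\|_w\le1$. Then there are a larger cube $\Omega$ and an orthogonal decomposition
\[
 L_2(\Omega)=H\oplus V\oplus V',\qquad H=\operatorname{span}\{r_1,\dots,r_k\},
\]
such that $H\oplus V$ and $H\oplus V'$ are $\kappa$-flat, together with functions
\[
 F\in\ell+V\otimes Z,\qquad F'\in\ell'+V'\otimes Z'
\]
satisfying $\|F\|_\infty\le3A$ and $\|F'\|_\infty\le3A'$.
\end{lemma}

\begin{proof}
Choose $p\ge1$ with $2^p\ge\kappa\max\{\dim Z,\dim Z'\}$.

\smallskip\noindent
\emph{The splitting.} We introduce successive blocks of coordinates, starting with $r_1,\dots,r_k$. Let $\mathcal R_i$ be the span of the coordinates in block $i$. Let $\mathcal F_i$ be the space of all functions of the first $i$ blocks, with $\mathcal F_0=\{0\}$, and put
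\[
 \mathcal N_i=\mathcal F_i\ominus(\mathcal F_{i-1}\oplus\mathcal R_i).
\]
For $i\le p$, give block $i+1$ exactly $\dim\mathcal N_i$ coordinates, and fix a linear $L_2$-isometry $U_i$ of $\mathcal N_i$ onto $\mathcal R_{i+1}$. Add enough further coordinates that Lemma~\ref{lem:kashin} splits the orthogonal complement of $\mathcal F_p\oplus\mathcal R_{p+1}$ into $\kappa_0$-flat parts $V_*$ and $V_*'$. Set
\[
 V=V_*\oplus\bigoplus_{i\le p}\{h+U_ih:h\in\mathcal N_i\},\qquad
 V'=V_*'\oplus\bigoplus_{i\le p}\{h-U_ih:h\in\mathcal N_i\}.
\]
Then $L_2(\Omega)=H\oplus V\oplus V'$.

\smallskip\noindent
\emph{Flatness.} Let $\Pi$ be the orthogonal projection onto $\bigoplus_{i\le p+1}\mathcal R_i$. By the fourth moment estimate and duality, $\|\Pi f\|_2\le3^{1/4}\|f\|_{4/3}$. Write $f\in H\oplus V$ as $f_0+f_*$, with $f_*\in V_*$ and $f_0\perp V_*$. Then
\[
 \|f_0\|_2\le\sqrt2\,\|\Pi f\|_2\le2\|f\|_{4/3},\qquad
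 \|f_*\|_2\le\kappa_0\|f-f_0\|_1\le3\kappa_0\|f\|_{4/3}.
\]
Since $\|f\|_{4/3}^2\le\|f\|_1\|f\|_2$, we get $\|f\|_2\le\kappa\|f\|_1$. The same argument applies to $H\oplus V'$.

\smallskip\noindent
\emph{The completions.} Put $\ell^{(1)}=\ell$. Given $\ell^{(i)}\in\mathcal R_i\otimes Z$, take a strong completion $\ell^{(i)}+h_i$ on block $i$. The function $h_i$ is odd and has no linear part, so $h_i\in\mathcal N_i\otimes Z$. Put $\ell^{(i+1)}=(U_i\otimes I)h_i$. Inductively, $\|\ell^{(i+1)}\|_w=\|h_i\|_w\le2^{-i}$. The function
\[
 F_0=\sum_{i\le p}(\ell^{(i)}+h_i)=\ell+\sum_{i<p}\bigl(h_i+(U_i\otimes I)h_i\bigr)+h_p
\]
is bounded by $2A$, and the middle sum on the right lies in $V\otimes Z$.

Expand $h_p$ in an Auerbach basis of $Z$ and apply \eqref{eq:lift} to the projections of its coordinates onto $H\oplus V'$. This gives a function $G$ with $h_p-G\in V\otimes Z$ and $\|G\|_\infty\le\kappa2^{-p}\dim Z\le1$. Take $F=F_0-G$. To obtain $F'$, use $-U_i$ in place of $U_i$ and interchange $V$ and $V'$.
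\end{proof}

\subsection{The inductive limit}

\begin{proposition}
\label{prop:space}
There are a constant $C_1$ and a separable Banach space $\mathfrak X$, containing $L_1[0,1]$ isometrically, such that
\begin{equation}
 \frac1k\sum_{j=1}^k\dist(Sue_j,\ran u)\le C_1k^{-1/4}\|S\|
 \label{eq:invariant}
\end{equation}
for all $S\in\mathcal L(\mathfrak X)$, all $k$, and all injective contractions $u:\ell_2^k\to\mathfrak X$.
\end{proposition}

\begin{proof}
Put $A'=8\Gamma_0^{3/2}$ and $A_k=8(2\Gamma_0)^{3/2}k^{1/4}$. Fix $\eta>0$ with $\kappa\eta(1+\Gamma_0)\le1/2$ and $3A'\eta\le1$. Let $\Lambda_n\subset L_1[0,1]$ be the space of dyadic step functions of generation $n$.

We construct finite-dimensional spaces $\Lambda_0=X_0\subseteq X_1\subseteq\cdots$, with isometric inclusions. The space $X_n$ will be obtained from $\Lambda_n$ by $n$ pushouts as in Lemma~\ref{lem:pushout}. By that lemma, and Lemma~\ref{lem:annihilator} with $M=\{0\}$, the dual $X_n^*$ then has $2\Gamma_0$-completions. We also construct contractions
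\[
 \Phi_i:X_n\longrightarrow Z_i\qquad(1\le i\le n),
\]
compatible as $n$ increases, where $Z_i\subseteq L_\infty(\Omega_i)$ is the orthogonal complement of a $\kappa$-flat subspace.

A \emph{task} on $X_p$ is a tuple $(u,f_1,\dots,f_k)$, where $u:\ell_2^k\to X_p$ is a contraction and the $f_j$ are functionals of norm at most $1$ on $X_p$ which vanish on $\ran u$. Once $X_p$ is built, choose a countable dense set of tasks on it for each $k$. Arrange the induction so that each chosen task is treated at some step $n\ge p$.

\smallskip\noindent
\emph{The inductive step.} Let $(u,f_1,\dots,f_k)$ be the task at step $n$. Extend the $f_j$ to $X_n$ with the same norms. By Lemma~\ref{lem:codim}, $Z=\{f\in X_n^*:f\circ u=0\}$ has strong $A_k$-completions. Let $Z'$ be the $\ell_\infty$-sum of $Z_1,\dots,Z_n$, and let $\Phi=(\Phi_i)_{i\le n}:X_n\to Z'$. By Lemma~\ref{lem:annihilator}, $Z'$ has $\Gamma_0$-completions, so by Lemma~\ref{lem:codim} it has strong $A'$-completions. Apply Lemma~\ref{lem:split} to
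\[
 \ell=k^{-1/2}\sum_jr_jf_j,\qquad\ell'=\sum_jr_j\Phi ue_j,
\]
to obtain $\Omega,H,V,V',F,F'$. Form the pushout $\widetilde X_n$ of Lemma~\ref{lem:pushout} with
\[
 M=H\oplus V,\qquad\beta r_j=\eta ue_j,\qquad\beta|_V=0.
\]

The map $h\mapsto\eta\,\E[hF']$ is a contraction from $L_1(\Omega)$ to $Z'$. It agrees with $\Phi\beta$ on $M$, because $F'\in\ell'+V'\otimes Z'$. Thus it extends $\Phi$ to a contraction on $\widetilde X_n$. Put $Z_{n+1}=(V')^\perp=H\oplus V$, with the norm of $L_\infty(\Omega)$, and define
\[
 (\Phi_{n+1}x)(\omega)=\frac{F(\omega)(x)}{3A_k}\quad(x\in X_n),\qquad
 \Phi_{n+1}=0\quad\text{on }L_1(\Omega).
\]
Since $F$ has values in $Z$, this is a well-defined contraction $\widetilde X_n\to Z_{n+1}$.

Finally, put $X_{n+1}=(\widetilde X_n\oplus_1\Lambda_{n+1})/\{(f,-f):f\in\Lambda_n\}$. This is the space obtained from $\Lambda_{n+1}$ by the same $n+1$ pushouts. It contains $\widetilde X_n$ isometrically, and the conditional expectation $\Lambda_{n+1}\to\Lambda_n$ induces a contractive projection onto $\widetilde X_n$. Use this projection to extend all the $\Phi_i$.

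Let $\mathfrak X$ be the completion of $\bigcup_nX_n$. It contains $L_1[0,1]$ isometrically, and each $\Phi_i$ extends to a contraction $\mathfrak X\to Z_i$.

\smallskip\noindent
\emph{The trace estimate.} Keep the notation of step $n$, and let $J:L_1(\Omega)\to\mathfrak X$ be the canonical contraction. For $S\in\mathcal L(\mathfrak X)$, the operator $\Phi_{n+1}SJ:L_1(\Omega)\to L_\infty(\Omega)$ has norm at most $\|S\|$. Its matrix entries are therefore at most $\|S\|/|\Omega|$ in absolute value, and its trace is at most $\|S\|$ in absolute value. Its range lies in $H\oplus V$, it vanishes on $V$, and $Jr_j=\eta ue_j$. So its trace equals $\eta\sum_j\E[r_j\Phi_{n+1}Sue_j]$.

The functionals $\tilde f_j(x)=3A_k\sqrt k\,\E[r_j\Phi_{n+1}x]$ extend the $f_j$ to $\mathfrak X$. We have shown that
\begin{equation}
 \|\tilde f_j\|\le3A_k\sqrt k,\qquad
 \Bigl|\sum_j\tilde f_j(Sue_j)\Bigr|\le\frac{3A_k\sqrt k}{\eta}\|S\|=C_1k^{3/4}\|S\|,
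 \label{eq:trace}
\end{equation}
where $C_1=24(2\Gamma_0)^{3/2}/\eta$.

\smallskip\noindent
\emph{Density.} The left side of \eqref{eq:invariant} is continuous in the injective map $u$, so we may assume that $\ran u\subseteq X_p$ for some $p$. Choose $f_j\in\mathfrak X^*$ of norm at most $1$, vanishing on $\ran u$, with $f_j(Sue_j)=\dist(Sue_j,\ran u)$. Given $\delta\in(0,1)$, increase $p$ so that there are $z_j\in X_p$ with $\|z_j-Sue_j\|\le\delta$. Take a chosen task $(u',f_1',\dots,f_k')$ on $X_p$ within $\delta$ of $(u,f_1|_{X_p},\dots,f_k|_{X_p})$. Comparing both functionals at $z_j$ gives
\[
 |\tilde f_j'(Su'e_j)-f_j(Sue_j)|\le3A_k\sqrt k\,(\|S\|+1)\delta+(\|S\|+2)\delta.
\]
Apply \eqref{eq:trace} to this task and let $\delta\to0$.
\end{proof}

\subsection{From almost invariant subspaces to a scalar}

\begin{proposition}
\label{prop:scalar}
The space $\mathfrak X$ is spherically scalar.
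\end{proposition}

\begin{proof}
Let $\|S\|=1$ and let $u:\ell_2^K\to\mathfrak X$ be a $d$-embedding. Below, $o(1)$ denotes quantities bounded by functions of $K$ and $d$ alone which tend to $0$ as $K\to\infty$.

\smallskip\noindent
\emph{Most vectors are almost eigenvectors.} Choose functionals $f_j$ of norm at most $1$ with $f_j(ue_j)=0$ and $f_j(Sue_j)=\dist(Sue_j,\R ue_j)$. Let $J\subseteq\{1,\dots,K\}$ have $k$ elements and contain $j$. A nearest point $u\xi$ to $Sue_j$ in $u(\R^J)$ has $|\xi|\le2d$. Hence
\[
 \dist(Sue_j,\R ue_j)\le\dist(Sue_j,u(\R^J))
 +2d\Bigl(\sum_{i\in J\setminus\{j\}}f_j(ue_i)^2\Bigr)^{1/2}.
\]
Average over all such pairs $(J,j)$. By \eqref{eq:invariant} and the inequality $\sum_{i\le K}f_j(ue_i)^2\le1$, the average is at most $C_1k^{-1/4}+2d\sqrt{k/K}$. Take $k=\lfloor\sqrt K\rfloor$ and average over all orthonormal bases. We obtain a measurable function $\alpha$, bounded by $2$, with
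\[
 \E\|Sug-\alpha(g)ug\|=o(1).
\]

\smallskip\noindent
\emph{One scalar for each embedding.} If $(g,g')$ is a uniformly distributed orthonormal pair, then $g''=(g+g')/\sqrt2$ is also uniform. By linearity of $S$, the vector
\[
 (\alpha(g)-\alpha(g''))ug+(\alpha(g')-\alpha(g''))ug'
\]
has mean norm $o(1)$. Thus $\E|\alpha(g)-\alpha(g')|=o(1)$. The same holds for two independent unit vectors, by comparison with a random third vector orthogonal to both. Consequently $\lambda_u=\E\alpha$ satisfies
\begin{equation}
 \E\|(S-\lambda_uI)ug\|=o(1).
 \label{eq:local}
\end{equation}

\smallskip\noindent
\emph{Independence of the embedding.} Let $u'$ be a $d$-embedding of $\ell_2^{K'}$, with $K'\ge K$. By averaging, it has a restriction $u''$ to a $K$-dimensional subspace with $\E\|(S-\lambda_{u'}I)u''g\|=o(1)$. Choose a finite-codimensional subspace $Y$ such that $\|e+y\|\ge\|e\|/2$ for $e\in\ran u+\ran u''$ and $y\in Y$. Let $v:\ell_2^K\to Y$ be a $2$-embedding.

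The map $w(h,h')=(uh+vh')/2$ is a $d'$-embedding of $\ell_2^{2K}$, where $d'$ depends only on $d$. The mean of a seminorm over the unit sphere of a $K$-dimensional subspace of $\ell_2^{2K}$ is at most twice its mean over the whole sphere, by Jensen's inequality for Gaussian vectors. Applying \eqref{eq:local} to $u$, $v$, and $w$, we get $\lambda_u-\lambda_w=o(1)$ and $\lambda_v-\lambda_w=o(1)$. The same argument with $u''$ gives $\lambda_{u'}-\lambda_v=o(1)$.

Hence $\lambda_u-\lambda_{u'}=o(1)$. The numbers $\lambda_u$ therefore converge as $K\to\infty$ to a limit $\lambda(S)$, which is the same for all $d$, and \eqref{eq:local} holds with $\lambda(S)$ in place of $\lambda_u$. Extend $\lambda$ to $\mathcal L(\mathfrak X)$ by positive homogeneity.
\end{proof}

\section{The BFPP under all renormings}
\label{sec:end}

\subsection{The main theorem and a consequence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
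By Propositions~\ref{prop:space} and~\ref{prop:scalar}, $\mathfrak X$ is separable, contains $L_1[0,1]$ isometrically, and is spherically scalar. It remains spherically scalar in every equivalent norm, so Theorem~\ref{thm:fixed} applies to each such norm.
\end{proof}

\begin{corollary}
In every equivalent norm on $\mathfrak X$, a nonexpansive map $T:\mathfrak X\to\mathfrak X$ has a fixed point if and only if it has a bounded orbit.
\end{corollary}

\begin{proof}
If $(T^ny)$ is bounded and $r$ is large, then $\{x:\limsup_n\|x-T^ny\|\le r\}$ is a $T$-invariant convex body.
\end{proof}

\subsection{Banach lattices}

We finish by showing that there is no such example among Banach lattices.

\begin{proposition}
\label{prop:lattice}
A Banach space which contains a copy of $c_0$, or a complemented copy of $\ell_1$, fails the BFPP in some equivalent norm. Consequently, a Banach lattice has the BFPP in every equivalent norm if and only if it is reflexive.
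\end{proposition}

\begin{proof}
Let $U:c_0\to X$ be an isomorphic embedding with $\|U\|\le1$, and extend $U^{-1}$ to an operator $V:X\to\ell_\infty$. For $a\in\ell_\infty$, put $L(a)=\limsup_n|a_n|$ and $\tau_n(a)=\min\{1,(a_n-L(a))^+\}$. Then $\tau_n(a)\to0$. In the equivalent norm $\max\{\|x\|,\|Vx\|_\infty+L(Vx)\}$, the map $U$ is isometric, and
\[
 Tx=U(1,\tau_1(Vx),\tau_2(Vx),\dots)
\]
is nonexpansive with values in the unit ball. A fixed point would be $Ua$ with $a\in c_0$ and $a_n=1$ for all $n$, which is impossible.

In the second case, an $\ell_\infty$-sum reduces the problem to $\ell_1$. We adapt Lim's example \cite{Lim}. Give $\ell_1$ the norm $\max\{\|a^+\|_1,\|a^-\|_1\}$, for which $a\mapsto a^+$ is nonexpansive. For $a\ge0$, put
\[
 b_n=\min\Bigl\{1,\sum_{i\le n}a_i\Bigr\}-\min\Bigl\{1,\sum_{i<n}a_i\Bigr\},\qquad
 Ga=\Bigl(1-\sum_nb_n,\,b_1,b_2,\dots\Bigr).
\]
The map $G$ is continuous, and is piecewise affine on each finite-dimensional positive orthant. Its linear parts are
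\[
 h\mapsto\Bigl(-\sum_ih_i,h_1,h_2,\dots\Bigr),\qquad
 h\mapsto\Bigl(0,h_1,\dots,h_{n-1},-\sum_{i<n}h_i,0,\dots\Bigr),
\]
all of which are contractions. Thus $a\mapsto G(a^+)$ is nonexpansive, and its values are probability vectors. It acts on probability vectors as the right shift, so it has no fixed point.

A nonreflexive Banach lattice contains a copy of $c_0$ or a complemented copy of $\ell_1$ \cite[Sections~2.3 and~2.4]{MN}. A reflexive space has the BFPP in every equivalent norm by \cite{OpenAI}.
\end{proof}

\end{document}
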